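\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\dd}{\hbox{-}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\title{The Everett--Reed conjecture and balanced skew-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Everett and Reed conjectured that Berge graphs with no antihole and no odd prism are perfectly contractile. We prove this for graphs with no balanced skew-partition, and disprove it in general with a graph on $24$ vertices that has no even pair. We also show that perfectly contractile graphs, strict quasi-parity graphs and quasi-parity graphs are coNP-hard to recognize.
\end{abstract}

\maketitle

\section{Introduction}

We consider finite graphs without loops or parallel edges, and all paths are induced. A \emph{hole} is an induced cycle of length at least five, and an \emph{antihole} is the complement of a hole. A graph is \emph{Berge} if it has no odd hole and no odd antihole. By the Strong Perfect Graph Theorem \cite{CRST}, these are exactly the perfect graphs.

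Two nonadjacent vertices $x,y$ of $G$ form an \emph{even pair} if all paths between them have even length. \emph{Contracting} the pair replaces $x$ and $y$ by one vertex with neighborhood $N(x)\cup N(y)$, and the result is written $G/xy$. This preserves perfection and the chromatic number \cite{FU}. Following Bertschi \cite{Ber}, a graph is \emph{even-contractile} if repeated contraction of even pairs can turn it into a complete graph, and \emph{perfectly contractile} if all its induced subgraphs are even-contractile. Meyniel \cite{Mey} introduced two larger classes. A graph is \emph{strict quasi-parity} if each of its induced subgraphs is complete or has an even pair. It is \emph{quasi-parity} if, for each induced subgraph $H$ with at least two vertices, $H$ or $\overline H$ has an even pair.

A \emph{prism} is formed by two disjoint triangles and three disjoint paths joining them, with no further edges. It is \emph{odd} or \emph{even} if all three paths have that parity. In a graph with no odd hole, every prism is odd or even. As is customary, a graph is \emph{Grenoble} if it has no odd hole, no antihole and no odd prism, and \emph{Artemis} if it has no odd hole, no antihole and no prism.

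\begin{conj}[Everett and Reed, see \cite{Ev}]\label{conj}
Every Grenoble graph is perfectly contractile.
\end{conj}

Maffray and Trotignon \cite{MT} proved this for Artemis graphs. Maffray \cite{Maf} found an even pair in every non-complete Grenoble graph with no induced four-cycle, and Chudnovsky, Maffray, Seymour and Spirkl \cite{CMSS} extended that result. Abrishami, Chudnovsky and Tang \cite{ACT} proved that a Grenoble graph with no balanced skew-partition is complete or has an even pair. They point out that this leaves Conjecture~\ref{conj} open even for these graphs, since a contraction can create a skew-partition. Our first result strengthens their theorem to the full conclusion of the conjecture.

\begin{theorem}\label{thm:pos}
Every Grenoble graph with no balanced skew-partition is perfectly contractile.
\end{theorem}

Our second result shows that Conjecture~\ref{conj} is false. The hypothesis on skew-partitions cannot be dropped, or replaced by the absence of star cutsets, even if only one even pair is required.

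\begin{theorem}\label{thm:neg}
For every $k\geq1$ there is a non-complete Grenoble graph $\Gamma_k$ with $(2k+1)(6k+2)$ vertices and no even pair. Moreover:
\begin{enumerate}
\item every proper induced subgraph of $\Gamma_1$ is even-contractile;
\item for $k\ge2$, the graph $\Gamma_k$ has no star cutset, and its complement has no even pair.
\end{enumerate}
\end{theorem}

Here is $\Gamma_1$. For each $i\in\mathbb Z_3$ take a six-cycle $u_1^i\dd m_1^i\dd b_1^i\dd b_2^i\dd m_2^i\dd u_2^i\dd u_1^i$, a vertex $c^i$ adjacent to $b_1^i$ and $b_2^i$, and a vertex $w^i$ adjacent to $c^i$. For $i\ne j$, join each of $u_1^i,u_2^i,w^i$ to all eight vertices with superscript $j$. Finally, delete the six edges $b_s^iw^{i+s}$, where $s\in\{1,2\}$.

Hougardy conjectured that every minimal graph that is not strict quasi-parity is an odd hole, an antihole, or the line graph of a bipartite graph (see \cite{AIM}). The graph $\Gamma_1$ refutes this too: it is minimal, and it is not a line graph because $\{u_1^1,m_1^0,m_2^0,c^0\}$ induces a claw.

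Grenoble graphs can be recognized in polynomial time \cite{MTalg}. Our third result shows that, unless $\mathrm P=\mathrm{NP}$, no corrected form of the conjecture gives such an algorithm for perfectly contractile graphs. Under the same assumption it answers negatively the question, posed by Maffray in \cite{AIM}, whether Meyniel's two classes can be recognized in polynomial time.

\begin{theorem}\label{thm:hard}
From a CNF formula $\varphi$ one can construct in polynomial time a Grenoble graph that is perfectly contractile if $\varphi$ is unsatisfiable, and is not quasi-parity if $\varphi$ is satisfiable. Consequently, even for Grenoble graphs, recognizing perfectly contractile graphs is coNP-hard, and recognizing strict quasi-parity graphs or quasi-parity graphs is coNP-complete.
\end{theorem}

Section~\ref{sec:pre} collects definitions and the known results that we use. In Section~\ref{sec:ass} we introduce \emph{assemblies}, which combine graphs without creating new kinds of holes, antiholes or prisms. In Section~\ref{sec:std} we study even pairs in assemblies and prove Theorems~\ref{thm:neg} and~\ref{thm:hard}. In Section~\ref{sec:pos} we prove Theorem~\ref{thm:pos} for a somewhat larger class of graphs.

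\section{Preliminaries}\label{sec:pre}

We write $G|X$ for the subgraph induced on $X$, and $N[x]$ for $N(x)\cup\{x\}$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. \emph{Antipaths}, \emph{anticonnected} sets and \emph{anticomponents} are paths, connected sets and components of the complement. A vertex is \emph{simplicial} if its neighborhood is a clique.

\subsection{Even pairs}
We use two elementary facts throughout. First, if $x,y$ are distinct vertices of a hole, antihole or prism, then $x$ has a neighbor in it outside $N[y]$. In particular, these graphs have no simplicial vertex. Second, if $x,y$ are nonadjacent and $N(x)\subseteq N(y)$, then $\{x,y\}$ is an even pair and $G/xy=G\setminus x$.

The next theorem combines 1.3--1.5 of \cite{MT}.

\begin{theorem}[\cite{Ev,MT}]\label{thm:MT}
Contracting an even pair in a graph with no odd hole creates no odd hole. If $G$ is Artemis, then $G$ is perfectly contractile, and for every non-simplicial vertex $v$ there is an even pair $\{x,y\}\subseteq N(v)$ such that $G/xy$ is Artemis.
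\end{theorem}

We also need the Roussel--Rubio lemma \cite{RR}, in the form of Lemma 2.2 of \cite{MT}.

\begin{theorem}[\cite{RR,MT}]\label{thm:RR}
Let $Y$ be an anticonnected set in a Grenoble graph, and let $P$ be a path of odd length at least three, disjoint from $Y$, whose ends are complete to $Y$. Then some interior vertex of $P$ is complete to $Y$.
\end{theorem}

\subsection{Decompositions}
A \emph{cutset} is a set whose deletion leaves a disconnected graph. A \emph{star cutset} is a cutset $Z$ with $x\in Z\subseteq N[x]$ for some $x$. A partition $(X,Z)$ of $V(G)$ is a \emph{skew-partition} if $Z$ is a cutset that is not anticonnected. It is \emph{balanced} if no odd path of length at least three has ends in $Z$ and interior in $X$, and no odd antipath of length at least three has ends in $X$ and interior in $Z$.

A \emph{strip} is a triple $S=(H,A,B)$, where $H$ is a graph and $A,B\subseteq V(H)$. The sets $A$ and $B$ may intersect or be empty. A \emph{rung} of $S$ is a path from $A\setminus B$ to $B\setminus A$ with no interior vertex in $A\cup B$, and $S$ is \emph{even} if all its rungs are even. For disjoint strips $S=(H,A,B)$ and $S'=(H',A',B')$, let $S\oplus S'$ be the graph obtained from $H\cup H'$ by making $A$ complete to $A'$ and $B$ complete to $B'$. Let $S\parallel S'$ be the strip $(S\oplus S',A\cup A',B\cup B')$. Each of its rungs is a rung of $S$ or of $S'$, so it is even when $S$ and $S'$ are.

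A \emph{hyperprism} is an induced subgraph of the form $T_1\oplus(T_2\parallel T_3)$, where $T_i=(H_i,A_i,B_i)$, the sets $A_i,B_i$ are disjoint and nonempty, and every vertex of $H_i$ is on a rung of $T_i$. A set of its vertices is \emph{local} if it is contained in some $V(H_i)$, in $A_1\cup A_2\cup A_3$, or in $B_1\cup B_2\cup B_3$. A vertex outside a prism is \emph{major} for it if it has at least two neighbors in each of its triangles.

\begin{theorem}[\cite{CRST}]\label{thm:CRST}
Let $G$ be a Grenoble graph.
\begin{enumerate}[(a)]
\item If $(X,Z)$ is a skew-partition and some vertex of $X$ is complete to an anticomponent of $Z$, then $G$ has a balanced skew-partition.
\item If some vertex is major for a prism, then $G$ has a balanced skew-partition.
\item Suppose no vertex is major for a prism, and let $H$ be a hyperprism with $V(H)$ maximal. For each component $F$ of $G\setminus V(H)$, the set of vertices of $H$ with a neighbor in $F$ is local.
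\end{enumerate}
\end{theorem}

Parts (a) and (b) come from 4.2 and 10.5 of \cite{CRST}. Part (c) is statement (2) in the proof of 10.6 there, whose proof uses the absence of balanced skew-partitions only to exclude major vertices; compare \cite[Lemma 3.1]{Maf}. The hypothesis on appearances of $K_4$ in 10.5 and 10.6 holds for Grenoble graphs. Indeed, a bipartite subdivision of $K_4$ has two branch vertices on the same side, and so its line graph contains an odd prism.

\section{Assemblies}\label{sec:ass}

An \emph{assembly} is a graph $G$ whose vertex set is partitioned into possibly empty sets $U_K,I_K$, where $K$ ranges over an index set. We call $W_K=U_K\cup I_K$ a \emph{unit}. Each $U_K$ may have one distinguished vertex $w_K$. For all distinct $K,L$ we require the following.
\begin{enumerate}[({A}1)]
\item $U_K$ is complete to $U_L$, and $I_K$ is anticomplete to $I_L$.
\item At most one vertex of $I_K$ is not complete to $U_L$. Such a vertex is called \emph{exceptional} for $U_L$. It is either anticomplete to $U_L$, or $w_L$ is its only non-neighbor in $U_L$.
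\item $w_K$ has no neighbor in $U_K$ and at most one neighbor in $I_K$.
\end{enumerate}
Let $G_K$ be the graph obtained from $G|W_K$ by adding a vertex $h$ with neighborhood $U_K$. A vertex of $I_L$, $L\neq K$, is anticomplete to $I_K$. So it can play the role of $h$ for any subset of $W_K$ whose intersection with $U_K$ is complete to it.

\subsection{Holes, antiholes and prisms}

\begin{lemma}\label{lem:one}
In an assembly, let $P$ be a path with both ends in $W_K$, or a hole that meets $U_K$. Suppose that $P$ meets no $U_L$ with $L\ne K$. Then $P$ has at most one vertex outside $W_K$. Such a vertex lies in some $I_L$, has two neighbors in $V(P)\cap U_K$, and is complete to $U_K\setminus\{w_K\}$.
\end{lemma}

\begin{proof}
Let $Q$ be a component of $P\setminus W_K$. By (A1), $Q$ lies in one set $I_L$, and its neighbors on $P$ lie in $U_K$. If it has only one such neighbor, then $P$ is a hole and two vertices of $Q$ are nonadjacent to that neighbor, contrary to (A2). So it has two. If $|V(Q)|\geq2$, then both ends of $Q$ are exceptional for $U_K$, again contrary to (A2). Thus $Q$ is a single vertex, and it is complete to $U_K\setminus\{w_K\}$ by (A2).

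Suppose there are two such vertices. If $|V(P)\cap U_K|=2$, both are complete to $V(P)\cap U_K$. Otherwise both are adjacent to two vertices of $V(P)\cap U_K\setminus\{w_K\}$. Either way $P$ contains a four-cycle, which is impossible.
\end{proof}

\begin{theorem}\label{thm:local}
Every hole, antihole or prism in an assembly $G$ is isomorphic to an induced subgraph of some $G_K$. Hence $G$ is Grenoble if every $G_K$ is Grenoble, and Artemis if every $G_K$ is Artemis.
\end{theorem}

\begin{proof}
Put $U=\bigcup_KU_K$ and $I=\bigcup_KI_K$. Note that an induced subgraph of a hole that is not anticonnected is a path on two or three vertices.

\smallskip\noindent\textbf{Case 1: a hole $C$.}
Suppose $C$ meets two of the sets $U_K$. Then $C\cap U$ is a path on two or three vertices, and the rest of $C$ is a path $Q$ in one set $I_K$. By (A2), a vertex of $U$ with two non-neighbors in $Q$ belongs to $U_K$. If $C\cap U$ has two vertices, then $|V(Q)|\ge3$, so both belong to $U_K$, a contradiction. Thus $C\cap U$ is a path $x\dd z\dd y$, and $|V(Q)|\geq2$. Then $z\in U_K$, and the nonadjacent vertices $x,y$ lie in one set $U_L$ with $L\ne K$. Now both ends of $Q$ are exceptional for $U_L$, a contradiction.

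So either $C$ lies in one set $I_K$, or Lemma~\ref{lem:one} applies. In both cases $C$ has at most one vertex $z$ outside some unit $W_K$, and $z$ is as in that lemma. If $w_K\in V(C)$, then $w_K$ is adjacent to $z$, since it has two neighbors in $C$ and at most one in $W_K$. Thus $z$, if it exists, can play the role of $h$.

\smallskip\noindent\textbf{Case 2: an antihole.}
Let $C$ be a hole of $\overline G$. In this case, adjacency refers to $\overline G$. The sets $I_K$ are pairwise complete, the sets $U_K$ are pairwise anticomplete, and $w_L$ is adjacent to the rest of $U_L$. For $K\ne L$, at most one vertex of $I_K$ has a neighbor in $U_L$, and that vertex is complete to $U_L$ or has $w_L$ as its only neighbor there.

If $C$ misses $I$, it lies in one set $U_L$. Suppose next that $C\cap I$ is nonempty and lies in one set $I_K$. If $C$ meets $U_L$ with $L\ne K$, then $C$ consists of a path in $U_L$ and one vertex of $I_K$. This vertex has exactly two neighbors among the at least four vertices of the path, which is impossible. So $C$ lies in $W_K$.

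Finally suppose that $C$ meets two of the sets $I_K$. Then $C\cap I$ is a path on two or three vertices, with ends $p,q$ say, and the rest of $C$ is a path $Q$ in one set $U_L$. Suppose $p\in I_K$ with $K\neq L$. Since $p$ has exactly one neighbor in $Q$ and $|V(Q)|\geq 2$, this neighbor is $w_L$. As $w_L$ is an end of $Q$, it follows that $|V(Q)|=2$. Hence $p,q$ are nonadjacent, so $q\in I_K$. Now two vertices of $I_K$ have neighbors in $U_L$, a contradiction. Thus $p\in I_L$, and likewise $q\in I_L$. The only vertex of $C$ outside $W_L$ is the middle vertex of $C\cap I$. In $G$ it is complete to $V(Q)$, so it can play the role of $h$.

\smallskip\noindent\textbf{Case 3: a prism $F$.}
Let its triangles be $a_1a_2a_3$ and $b_1b_2b_3$, and let $R_i$ be its path from $a_i$ to $b_i$. The prism on six vertices is an antihole, so we may assume $R_1$ has length at least two. The holes induced on $R_1\cup R_2$ and $R_1\cup R_3$ share at least three vertices. By Case 1, there is therefore a single unit $W_K$ outside which each of them has at most one vertex, as described in Lemma~\ref{lem:one}.

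Suppose $F$ has two vertices outside $W_K$. Then these are some $z\in V(R_2)$ and $z'\in V(R_3)$. The cycle induced on $R_2\cup R_3$ has at least two vertices outside every unit, so by Case 1 it is not a hole. Hence $R_2$ and $R_3$ are edges, and we may assume $z=a_2$. Then $b_2\in U_K$. The vertex $z'$ is $a_3$ or $b_3$, and accordingly $b_3$ or $b_1$ lies in $U_K$. That vertex is nonadjacent to $z$, so it is $w_K$. But it is adjacent to $b_2\in U_K$, contrary to (A3). So $F$ has at most one vertex outside $W_K$, and we finish as in Case 1.
\end{proof}

\subsection{Contractions inside a unit}

\begin{lemma}\label{lem:contract}
Let $G$ be an assembly such that $G_K$ has no odd hole. Let $x\in U_K\setminus\{w_K\}$ and $y\in W_K$ form an even pair of $G_K$. Suppose that $y$ is not adjacent to $w_K$, and is complete to every $U_L$ with $L\ne K$. Then $\{x,y\}$ is an even pair of $G$. Moreover, $G/xy$ is an assembly, in which $G_K$ is replaced by $G_K/xy$ and the other graphs $G_L$ are unchanged.
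\end{lemma}

\begin{proof}
Let $P$ be a path from $x$ to $y$ of length at least three. It meets no $U_L$ with $L\neq K$, so Lemma~\ref{lem:one} applies. If $P$ lies in $W_K$, or its vertex $z$ outside $W_K$ is complete to $V(P)\cap U_K$, then $P$ corresponds to a path of $G_K$ and is even. Otherwise $w_K\in V(P)$ and $z$ is not adjacent to $w_K$. By (A3), $w_K$ is an end of $P$, so $y=w_K$. Then $P$ is $x\dd z\dd x'\dd\cdots\dd y$, and $x,x',y$ are its only vertices in $U_K$. The subpath from $x'$ to $y$ has length at least two and forms an induced cycle with $h$ in $G_K$. So this subpath is even, and hence $P$ is even.

Place the contracted vertex in $U_K$. If $y=w_K$, then $U_K$ no longer has a distinguished vertex, and every vertex of $I_L$, $L\ne K$, is now complete or anticomplete to $U_K$. If $y\ne w_K$, the contracted vertex has the same neighbors outside $W_K$ as $x$, and is not adjacent to $w_K$. In both cases (A1)--(A3) hold.
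\end{proof}

\subsection{Standard assemblies}
Fix $k\geq1$. Partition $\{1,\dots,2k\}$ into the pairs $\{2i-1,2i\}$, and let $s'$ denote the partner of $s$. The graph $D_k$ has vertices $h,w,c$ and $u_s,m_s,b_s$ for $1\le s\le2k$. Its edges are $hw$, $wc$, and, for every $s$,
\[
hu_s,\quad u_sm_s,\quad m_sb_s,\quad b_sc,\quad u_su_{s'},\quad b_sb_{s'}.
\]
The components of $D_k\setminus\{h,c\}$ are $\{w\}$ and $k$ six-cycles, which we call \emph{hexagons}. In particular, $D_1$ is the even prism on nine vertices.

\begin{lemma}\label{lem:D}
Let $D$ be obtained from $D_k$ by contracting, in each of some hexagons (possibly none), one pair $\{u_s,b_s\}$. Then $D$ is Grenoble, and every prism of $D$ contains $h$, $c$ and all vertices of an uncontracted hexagon. Each pair $\{u_s,b_s\}$ in an uncontracted hexagon is an even pair of $D$.
\end{lemma}

\begin{proof}
A contracted hexagon is a four-cycle with a pendant vertex. So the components of $D\setminus\{h,c\}$ are bipartite. The neighbors of $h$ in each component form a clique, as do those of $c$. Hence a hole lies in one component or is the union of two paths from $h$ to $c$. All such paths have length two or four, so there is no odd hole. A path from $u_s$ to $b_s$ either stays in their hexagon, or consists of a path from $h$ to $c$ and the edges $u_sh$, $cb_s$. In both cases it is even.

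Let $F$ be a prism or an antihole of length at least six. Then $F$ has two disjoint triangles joined by three disjoint paths. (In an antihole $v_1,\dots,v_n$, take the triangles $v_1v_3v_5$, $v_2v_4v_6$ and the edges $v_1v_4$, $v_3v_6$, $v_5v_2$.) Each triangle of $D$ consists of $h$ or $c$ together with an edge of one component. So the two triangles are $\{h,x,x'\}$ and $\{c,y,y'\}$. The vertices $x,x',y,y'$ lie in the same component, since otherwise the paths starting at $x$ and $x'$ would both contain $c$. This component is an uncontracted hexagon, since in a contracted one the two triangles intersect. The paths starting at $x$ and $x'$ must then be $u_s\dd m_s\dd b_s$ and $u_{s'}\dd m_{s'}\dd b_{s'}$. As $m_s$ has degree two, $F$ is not an antihole, and it is an even prism.
\end{proof}

An assembly is \emph{standard} if every $G_K$ is a copy of $D_k$ with $w_K=w$, and for all distinct $K,L$ one of the following holds, where superscripts indicate the unit:
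\begin{itemize}
\item $I_K$ is complete to $U_L$;
\item the only nonadjacent pair between $I_K$ and $U_L$ is $b_s^Kw_L$, for some $s$ (then $L$ \emph{marks $K$ at $s$});
\item $c^K$ is anticomplete to $U_L$, and the rest of $I_K$ is complete to $U_L$ (then $L$ \emph{blocks} $K$).
\end{itemize}
Here $U_K=\{w_K,u_1^K,\dots,u_{2k}^K\}$. Any choice of these options for the ordered pairs $(K,L)$ gives an assembly. By Theorem~\ref{thm:local} and Lemma~\ref{lem:D}, every standard assembly is Grenoble.

\section{Even Pairs in Standard Assemblies}\label{sec:std}

\subsection{Assemblies with no even pair}

\begin{theorem}\label{thm:none}
Let $G$ be a non-null standard assembly in which no index blocks another, and every index is marked at every $s\in\{1,\dots,2k\}$. Then $G$ has no even pair. If $k\geq2$, then every edge of $G$ is the middle edge of a path of length three, and so $\overline G$ has no even pair.
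\end{theorem}

\begin{proof}
For $L\ne K$, the set $W_K\cup\{c^L\}$ induces a copy of $D_k$ with $h=c^L$. We give an odd path between any two nonadjacent vertices $x,y$.

\smallskip\noindent\textbf{Case 1: $x,y\in W_K$.}
We work in this copy of $D_k$. There are paths from $u_s$ to $c$ of lengths three and four, and from $m_s$ to $c$ of lengths two and five, all with interior in the hexagon of $u_s$. Likewise there are such paths from $b_s$ to $h$ of lengths three and four. This settles the pairs that contain $c$. It also settles the pairs in different components of $D_k\setminus\{h,c\}$. Indeed, we may assume that $x$ is in a hexagon. Join $x$ to $c$ or $h$ with the appropriate parity, and continue to $y$ through the component of $y$.

Now let $x,y$ lie in one hexagon. Opposite vertices are joined by a path of length three. The other pairs have the form $\{u_s,m_{s'}\}$, $\{m_s,b_{s'}\}$ or $\{u_s,b_s\}$. For these use, respectively,
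\[
u_s\dd h\dd w\dd c\dd b_{s'}\dd m_{s'},\qquad
m_s\dd u_s\dd h\dd w\dd c\dd b_{s'},\qquad
u_s\dd w_L\dd c\dd b_s,
\]
where $L$ marks $K$ at $s$.

\smallskip\noindent\textbf{Case 2: $x\in I_K$ and $y\in U_L$, with $K\neq L$.}
Then $x=b_s^K$ for some $s$, and $y=w_L$. Use the path $x\dd u_1^L\dd m_1^L\dd b_1^L\dd c^L\dd w_L$.

\smallskip\noindent\textbf{Case 3: $x\in I_K$ and $y\in I_L$, with $K\neq L$.}
Choose $p\in\{u_1^L,u_2^L\}$ nonadjacent to $y$, and $q\in\{u_1^K,u_2^K\}$ nonadjacent to $x$. Use the path $x\dd p\dd q\dd y$.

\smallskip
This proves the first assertion. Now let $k\ge2$. In $D_k$ every neighborhood is disconnected and there is no induced four-cycle, so every edge is the middle edge of a path of length three. This covers the edges inside a unit, and the edges between $U_K$ and a vertex of $I_L$ that is complete to $U_K$. Two kinds of edges remain. If $p\in I_L$ is exceptional for $U_K$, then for the edge $u_s^Kp$ use $m_s^K\dd u_s^K\dd p\dd u_t^K$, where $t\notin\{s,s'\}$. For an edge $xy$ with $x\in U_K$ and $y\in U_L$, choose $p\in\{m_1^L,m_2^L\}$ nonadjacent to $y$ and $q\in\{m_1^K,m_2^K\}$ nonadjacent to $x$, and use $p\dd x\dd y\dd q$. Finally, if $p\dd x\dd y\dd q$ is a path of $G$, then $x\dd q\dd p\dd y$ is an odd path of $\overline G$.
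\end{proof}

\subsection{Even-contractile subgraphs}
An induced subgraph of an assembly is again an assembly, with the same index set.

\begin{theorem}\label{thm:cert}
Let $G'$ be an induced subgraph of a standard assembly. If $G'$ is not even-contractile, then there is a nonempty set $\mathcal A$ of indices such that:
\begin{enumerate}[(i)]
\item $G'_K$ contains a prism for every $K\in\mathcal A$;
\item no member of $\mathcal A$ blocks another member;
\item every member of $\mathcal A$ is marked by at least two members of $\mathcal A$.
\end{enumerate}
\end{theorem}

\begin{proof}
In an assembly $J$, call $K$ \emph{active} if $J_K$ is not Artemis. Consider the assemblies $J$ that are obtained from $G'$ by contracting even pairs, and in which the active units together form an induced subgraph of $G'$, with the original partition. The graph $G'$ is one of them. Choose such a $J$ with as few vertices as possible, and let $\mathcal A$ be its set of active indices. From now on $U_K$ and $I_K$ refer to $J$.

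Since $J$ is not even-contractile, Theorems~\ref{thm:MT} and~\ref{thm:local} show that $\mathcal A\neq\emptyset$. For $K\in\mathcal A$, the graph $J_K$ is an induced subgraph of $G'_K$, and hence of $D_k$. So it contains a prism, which proves (i). By Lemma~\ref{lem:D}, $J_K$ contains $c^K$ and a whole hexagon.

Suppose $p\in I_K$ is anticomplete to a nonempty set $U_L$, where $L\ne K$. By (A1) and (A2), $N(p)\subseteq N(y)$ for every $y\in U_L$. Contracting $\{p,y\}$ then deletes $p$, contrary to the choice of $J$. So there is no such $p$, and (ii) follows.

Suppose $L$ is not active and $U_L$ is not a clique. By Theorem~\ref{thm:MT} applied to $h$, the set $U_L$ contains an even pair of $J_L$ whose contraction is Artemis. By Lemma~\ref{lem:contract} we can contract this pair in $J$, again a contradiction. So $U_L$ is a clique whenever $L$ is not active.

Now if a vertex is exceptional for $U_L$, it has both a neighbor and a non-neighbor in $U_L$. Hence $U_L$ contains $w_L$ and another vertex, and $L$ is active. Suppose that $K\in\mathcal A$ is marked by at most one member of $\mathcal A$. Then at most one vertex of $I_K$ is exceptional for any of the other sets $U_L$. So every whole hexagon of $J_K$ contains a vertex $b_s$ that is complete to all $U_L$ with $L\ne K$. Contract one such pair $\{u_s,b_s\}$ in each whole hexagon of $J_K$, in turn. By Lemmas~\ref{lem:contract} and~\ref{lem:D}, each step contracts an even pair of the current assembly, and at the end $K$ is not active. This contradicts the choice of $J$ and proves (iii).
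\end{proof}

\subsection{Proof of Theorem~\ref{thm:neg}}
Let $\Gamma_k$ be the standard assembly with index set $\mathbb Z_{2k+1}$ in which $K+s$ marks $K$ at $s$, for all $K$ and $1\le s\le2k$. It is a non-complete Grenoble graph with $(2k+1)(6k+2)$ vertices. By Theorem~\ref{thm:none} it has no even pair, and for $k\geq2$ neither does its complement.

Suppose an induced subgraph $G'$ of $\Gamma_1$ is not even-contractile. By (iii), the set $\mathcal A$ of Theorem~\ref{thm:cert} contains all three indices. By (i), each $G'_K$ is all of $D_1$. So $G'=\Gamma_1$.

It remains to exclude star cutsets for $k\geq2$. Let $x\in W_K$. By Theorem~\ref{thm:none}, every neighbor of $x$ has a neighbor outside $N[x]$. It therefore suffices to show that $R=\Gamma_k\setminus N[x]$ is connected.

If $x=u_s^K$, then $R$ lies in $W_K$ and is connected. If $x=w_K$, then $R$ consists of the hexagons of $W_K$ and the $2k$ vertices exceptional for $U_K$. Each of the latter is adjacent to all the $u_s^K$, so $R$ is connected. Finally let $x\in I_K$. For each of $x=m_s,b_s,c$, the graph $D_k\setminus N[x]$ is connected. Taking $h=c^L$, we see that $W_K\setminus N[x]$ lies in one component of $R$. This set contains some $u_t^K$, which is adjacent to every vertex outside $W_K$. So $R$ is connected. \qed

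\subsection{Proof of Theorem~\ref{thm:hard}}
We may assume that $\varphi$ has at least two clauses, all nonempty. Index them as $C_j$, $j\in\mathbb Z_n$. Take $k=2$, and build a standard assembly $G$ whose indices are the triples $(j,\ell,s)$ with $\ell$ a literal of $C_j$ and $1\le s\le4$. Let $K=(i,\ell,s)$ and $L=(j,\ell',t)$ be distinct. If $\ell'$ is the negation of $\ell$, then $L$ blocks $K$. Otherwise, if $j=i+1$, then $L$ marks $K$ at $t$. In all other cases $I_K$ is complete to $U_L$. The graph $G$ is Grenoble and can be built in polynomial time.

Suppose $\varphi$ is satisfiable, and choose a true literal $\ell_j$ in each clause $C_j$. The units with indices $(j,\ell_j,s)$ form an assembly satisfying the hypotheses of Theorem~\ref{thm:none}. Hence $G$ is not quasi-parity.

Suppose $G$ is not perfectly contractile, and take $\mathcal A$ from Theorem~\ref{thm:cert}. By (iii), if $\mathcal A$ has a member with first coordinate $j$, then it has one with first coordinate $j+1$. So it selects a literal from every clause. By (ii), no two selected literals are complementary. Hence $\varphi$ is satisfiable.

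Perfectly contractile graphs are strict quasi-parity, and strict quasi-parity graphs are quasi-parity. So all three recognition problems are coNP-hard. The last two are in coNP: a certificate is an offending induced subgraph together with an odd path for each relevant pair of its vertices. \qed

\section{Even Pairs in Graphs with No Balanced Skew-Partition}\label{sec:pos}

We decompose along hyperprisms, which Maffray \cite{Maf} also used to find even pairs. As usual for $2$-joins \cite{ACT,CTTV}, a block keeps one path to represent the rest of the graph. We decompose only the original graph and its blocks, so skew-partitions created by contractions do no harm.

\subsection{Collapsing strips}
A \emph{link} of $G$ is a path $L$ of even length at least two whose interior vertices have degree two in $G$. If its ends are $a,b$, we regard $L$ as the strip $(L,\{a\},\{b\})$, and put
\[
G-L=(G\setminus V(L),\ N(a)\setminus V(L),\ N(b)\setminus V(L)).
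\]
To \emph{replace} $L$ by a strip $S$ is to form $(G-L)\oplus S$. Links disjoint from $L$ remain links. If $L$ is the null graph, we put $G-L=(G,\emptyset,\emptyset)$.

The \emph{closure} of a strip $S$ is $\widehat S=S\oplus L$, where $L$ is a path $\alpha\dd\gamma\dd\beta$. A \emph{stub} is a strip $(H,A,B)$ in which $H$ is complete (possibly null) and one of $A,B$ contains the other. Stubs have no rungs, so they are even. When two vertices of a strip are contracted, the new vertex is put in $A$ if either of them was in $A$, and likewise for $B$. A strip is \emph{collapsible} if it can be turned into a stub by repeatedly contracting two of its vertices that form an even pair of the current closure.

\begin{lemma}\label{lem:replace}
Replacing a link by a link of length two, or by a stub, preserves the property of having no odd hole and the property of being Artemis.
\end{lemma}

\begin{proof}
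Shortening a link does not change the parity of any hole through it. Suppose $G$ is Artemis and the link has length at least four. Apply Theorem~\ref{thm:MT} to its third vertex, and delete that vertex after contracting its two neighbors. This shortens the link by two and keeps the graph Artemis.

For stubs, we may therefore assume that the link is $\alpha\dd\gamma\dd\beta$. As $G$ has no odd hole, $\{\alpha,\beta\}$ is an even pair. By Theorem~\ref{thm:MT}, $G/\alpha\beta$ has no odd hole, and it is Artemis if $G$ is. After the replacement, any two vertices of the stub have nested closed neighborhoods. So a hole, antihole or prism contains at most one of them, and is isomorphic to an induced subgraph of $G$ or of $G/\alpha\beta$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $S=(H,A,B)$ be a strip and $S'=(H',A',B')$ an even strip. Every even pair of $\widehat S$ contained in $V(H)$ is an even pair of $S\oplus S'$.
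\end{lemma}

\begin{proof}
Let $P$ be a path of $S\oplus S'$ with ends in $H$. We find a path of $\widehat S$ with the same ends and the same parity. Let $Q$ be a component of $P\cap H'$, and let $r,r'$ be its neighbors on $P$.

Suppose $Q$ has distinct ends $q,q'$, adjacent to $r,r'$ respectively. By symmetry, let $r\in A$ and $q\in A'$. As $P$ is induced, $q$ is the only vertex of $Q$ in $A'$, and $r$ is the only vertex of $P$ in $A$. Hence $q'\in B'$ and $r'\in B$, and these are the only vertices of $Q$ in $B'$ and of $P$ in $B$. So $Q$ is a rung of $S'$, and is the only component of $P\cap H'$. Replace it by $\alpha\dd\gamma\dd\beta$.

We may thus assume that every component is a single vertex. If one of them lies in $A'\cap B'$, then its neighbors $r,r'$ are the only vertices of $P$ in $A\cup B$, and there is no other component. Replace it by $\alpha$ if $r,r'\in A$. Otherwise replace it by $\beta$ if $r,r'\in B$, and by the path $\alpha\dd\gamma\dd\beta$, suitably directed, if not. In the remaining case $P$ has at most one vertex in $A'\setminus B'$ and at most one in $B'\setminus A'$, since two of the same kind would give a four-cycle. Replace them by $\alpha$ and $\beta$, respectively.
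\end{proof}

\begin{lemma}\label{lem:artemis}
If $\widehat S$ is Artemis, then $S=(H,A,B)$ is collapsible.
\end{lemma}

\begin{proof}
The set $A\setminus B$ is anticomplete to $B\setminus A$, since $\widehat S$ has no hole of length five. So if $H$ is complete, then $S$ is a stub. It suffices to show that otherwise $H$ contains a \emph{good pair}, meaning an even pair of $\widehat S$ whose contraction is Artemis. We use induction on $|V(H)|$.

Suppose there is a vertex $v\in V(H)\setminus(A\cup B)$. If $v$ is not simplicial, apply Theorem~\ref{thm:MT} to $v$. Assume then that $v$ is simplicial. If $H\setminus v$ is not complete, it has a good pair by induction. This pair is also good for $S$, because $v$ is not interior to any path and remains simplicial after the contraction. If $H\setminus v$ is complete, take a non-neighbor $y$ of $v$ in $H$. Then $N(v)\subseteq N(y)$, and $\{v,y\}$ is good.

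So assume $V(H)=A\cup B$. Suppose $A$ is not a clique, and add to $\widehat S$ a vertex $v$ with $N(v)=A$. A hole, antihole or prism containing $v$ cannot contain $\alpha$, and hence cannot contain $\gamma$. So $\alpha$ can take the place of $v$ in it. The enlarged graph is therefore Artemis, and Theorem~\ref{thm:MT} applied to $v$ gives a good pair. The same argument applies to $B$.

Finally let $A$ and $B$ be cliques, and choose $x\in A\setminus B$ and $y\in B\setminus A$. All vertices in exactly one of $A,B$ are simplicial. The paths from $x$ to $y$ are $x\dd\alpha\dd\gamma\dd\beta\dd y$ and those of length two through $A\cap B$, so $\{x,y\}$ is an even pair. After contracting it and deleting the simplicial vertices in exactly one of $A,B$, we are left with a four-cycle in which one vertex is replaced by a clique. Hence the pair is good.
\end{proof}

\subsection{Blocks of tame graphs}
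A Grenoble graph is \emph{tame} if no vertex is major for a prism and no cutset has three or more anticomponents.

\begin{lemma}\label{lem:tame}
A Grenoble graph with no balanced skew-partition is tame.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CRST}(b), it suffices to show that there is no skew-partition at all. Suppose $(X,Z)$ is one. By Theorem~\ref{thm:CRST}(a), no vertex of $X$ is complete to an anticomponent of $Z$.

Consider an odd path of length at least three with ends in $Z$ and interior in $X$. Its ends lie in one anticomponent of $Z$, and any other anticomponent contradicts Theorem~\ref{thm:RR}. Next consider an antipath of length at least three with ends in $X$ and interior in $Z$. Its interior lies in one anticomponent of $Z$. Its ends are also joined by an antipath with interior in another anticomponent, and the union of the two antipaths is an antihole. So neither exists, and $(X,Z)$ is balanced, a contradiction.
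\end{proof}

\begin{lemma}\label{lem:blocks}
Let $G$ be tame and contain a prism. Then $G=T_1\oplus(T_2\parallel T_3)$ for strips $T_i=(G|X_i,A_i,B_i)$, where $A_i\cap B_i=\emptyset$ and $T_i$ has a rung $R_i$. Every link of $G$ lies in one of the sets $X_i$. For $i\ne j$, the block $G_{ij}=G|(X_i\cup V(R_j))$ is tame and has $R_j$ as a link.
\end{lemma}

\begin{proof}
Take a hyperprism $H$ with $V(H)$ maximal, and let $F$ be a component of $G\setminus V(H)$. The neighbors of $F$ in $H$ cannot all lie in $A_1\cup A_2\cup A_3$, since that set would be a cutset with at least three anticomponents. The same holds for $B_1\cup B_2\cup B_3$. By Theorem~\ref{thm:CRST}(c), they lie in one strip. Adding each component to such a strip gives $T_1,T_2,T_3$.

The rungs $R_1,R_2,R_3$ form a prism, so they are even, and $R_j$ is a link of $G_{ij}$. Every edge between different sets $X_i$ lies in a triangle, while no edge of a link does. So each link lies in one $X_i$.

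Being an induced subgraph of $G$, the block $G_{12}$ is Grenoble and has no major vertex. Suppose it has a cutset $Z$ with at least three anticomponents. Every vertex of $Z$ lies in a triangle, so $Z$ avoids the interior of $R_2$. Some component $F$ of $G_{12}\setminus Z$ also avoids this interior, and then $F$ lies in $X_1$. Let $a\in A_2$ and $b\in B_2$ be the ends of $R_2$. Form $Z'$ from $Z$ by adding $A_2\cup A_3$ if $a\in Z$, and adding $B_2\cup B_3$ if $b\in Z$. If $F$ meets $A_1$ then $a\in Z$, and if $F$ meets $B_1$ then $b\in Z$. So $Z'$ separates $F$ from the interior of $R_2$ in $G$. If $a\in Z$, the anticomponents of $Z$ not containing $a$ lie in $A_1$, and so are complete to $A_2\cup A_3$. The same holds for $b$. Hence $Z'$ has at least three anticomponents, a contradiction. The other blocks are symmetric.
\end{proof}

\begin{theorem}\label{thm:collapse}
Let $G$ be tame, and let $\mathcal L$ be a set of pairwise disjoint links. Let $L_0$ be a link disjoint from them, or the null graph. Let $G^*$ be obtained by replacing each link in $\mathcal L$ by a stub, and then deleting any set of vertices outside $L_0$. Then the strip $G^*-L_0$ is collapsible.
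\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. Let $G^\circ$ be $G^*$ with $L_0$, if non-null, shortened to length two. Then $G^\circ$ is the closure of $G^*-L_0$, apart from a separate three-vertex path when $L_0$ is null. If $G$ has no prism, then $G^\circ$ is Artemis by Lemma~\ref{lem:replace}, and Lemma~\ref{lem:artemis} applies.

Otherwise apply Lemma~\ref{lem:blocks}, numbering the strips so that $L_0$ lies in $X_1$. Each replacement takes place inside one strip $T_i$. So $G^\circ=S_1\oplus(S_2\parallel S_3)$, where $S_i$ arises from $T_i$. For $j\ne i$, the graph $S_i\oplus R_j$ arises from $G_{ij}$ by replacements and deletions, and has no odd hole by Lemma~\ref{lem:replace}. Hence each $S_i$ is even.

Every block is tame and smaller than $G$. Apply induction to $G_{23}$ and $G_{32}$, with $R_3$ and $R_2$ respectively in the role of $L_0$. This shows that $S_2$ and $S_3$ collapse to stubs $Q_2$ and $Q_3$. The strips $S_1\parallel S_3$ and $S_1\parallel Q_2$ are even. So by Lemma~\ref{lem:transfer}, we can perform the two collapses one after the other, by contracting even pairs of the whole graph. We obtain $S_1\oplus(Q_2\parallel Q_3)$.

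The closure of $Q_2\parallel Q_3$ is Artemis. Indeed, a hole, antihole or prism in it contains at most one vertex of each stub, so it must be a five-cycle $\alpha\dd\gamma\dd\beta\dd q\dd q'\dd\alpha$ with $q,q'$ in different stubs. But adjacent vertices of different stubs are both adjacent to $\alpha$ or both adjacent to $\beta$. Thus, by Lemmas~\ref{lem:transfer} and~\ref{lem:artemis}, further contractions of even pairs turn the graph into $S_1\oplus Q$ for a stub $Q$.

This graph arises from $G_{12}$ by replacing $R_2$ and the members of $\mathcal L$ in $X_1$ by stubs, deleting vertices outside $L_0$, and shortening $L_0$. None of our contractions involved a vertex of $L_0$. Induction applied to $G_{12}$ completes the collapse.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}
By Lemma~\ref{lem:tame}, the theorem is a special case of the following.

\begin{theorem}
Every tame graph is perfectly contractile.
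\end{theorem}

\begin{proof}
Let $G^*$ be an induced subgraph of a tame graph. By Theorem~\ref{thm:collapse} with $\mathcal L=\emptyset$ and $L_0$ null, the strip $(G^*,\emptyset,\emptyset)$ is collapsible. This means that contractions of even pairs turn $G^*$ into a complete graph.
\end{proof}

\end{document}
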